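# Late-time freeness and operator entanglement of spin chain Hamiltonians

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a generic translationally invariant chain of $n$ qubits with nearest-neighbour interactions scrambles local observables in two strong senses. First, at every non-zero temperature, local observables taken at widely separated times become freely independent as $n\to\infty$. Out-of-time-ordered correlators of every order therefore take their free values, both in the Gibbs state and in typical eigenstates. Second, the late-time operator entanglement of every traceless local observable obeys a volume law, with the maximal coefficient for blocks of $o(n)$ sites. No eigenstate thermalization or random matrix hypothesis is used. The results hold whenever the spectrum has no short integer relations, and we verify this for almost all couplings when $n$ is prime. The main tool is the translation averaging of Keating, Linden and Wells, applied here to off-diagonal matrix elements and to conditional entropies.

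## 1 Introduction

A local observable of an interacting quantum system is expected to evolve into an operator resembling a random matrix. Two precise forms of this expectation have been widely studied.

The first is that observables at widely separated times become *freely independent* in the sense of Voiculescu [2]. This fixes the late-time values of out-of-time-ordered correlators of all orders. Fava, Kurchan and Pappalardi [3] derived it from the full eigenstate thermalization ansatz of [4, 5], and free products of the same kind appear in black hole physics [6]. Cipolloni, Erdős and Schröder [7] proved it when the Hamiltonian is a Wigner matrix. For local Hamiltonians, the closest rigorous result known to us is due to Huang and Harrow [8]. They used translational invariance to show that the four-point correlator decays at infinite temperature if the energy gaps are non-degenerate.

The second is that the evolved observable, regarded as a vector, becomes highly entangled. This *operator entanglement* governs the cost of matrix product simulations in the Heisenberg picture [9, 10]. In chaotic systems it is expected to saturate at a volume law. Correr, Goold and Cattaneo [11] recently derived such a law from three assumptions: a non-resonance condition, the eigenstate thermalization ansatz, and the replacement of eigenstates by random states. For evolved states, rather than observables, Huang [12] obtained a volume law starting from random product states.

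Keating, Linden and Wells [1] found a way to control eigenstates without any ansatz. In an eigenstate of the translation operator, an observable has the same expectation as the average of its translates, and that average has small Hilbert–Schmidt norm. They concluded that most eigenstates are locally maximally mixed. Related arguments give weak eigenstate thermalization at finite temperature [13, 14]. They also showed how one solvable chain can certify a spectral property for almost all couplings.

In this paper these ideas are used to prove both forms of scrambling for generic nearest-neighbour chains. Averaging translates with a phase shows that *all* matrix elements of a centred local observable are small, for most eigenstates. That suffices for freeness at every order and temperature. Averaging a conditional entropy over translates gives the coefficient in the volume law. To our knowledge, neither statement has previously been proved for a local Hamiltonian.

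The results have two limitations. The infinite time average is taken before $n\to\infty$. Also, as in [1], the required spectral condition is verified only for prime $n$.

Section 2 defines the Hamiltonians and Section 3 states the results. The three theorems are proved in Sections 4, 5 and 6, the last of which also treats other lattices. Section 7 lists open questions.

## 2 Spin chain Hamiltonians

Let $\sigma^{(0)}$ be the identity and $\sigma^{(1)},\sigma^{(2)},\sigma^{(3)}$ the Pauli matrices. On a ring of $n$ qubits consider

$$H_n=\sum_{j=1}^n\sum_{a=0}^3\sum_{b=1}^3\alpha_{a,b}\,\sigma_j^{(a)}\sigma_{j+1}^{(b)},\tag{2.1}$$

where $\alpha\in\mathbb R^{12}$ does not depend on $n$. Up to normalisation, this is the translationally invariant class of [1]. Write $D=2^n$ and $\tau=D^{-1}\operatorname{Tr}$, and let $T$ be the translation operator. Choose an orthonormal basis with

$$H_n|i\rangle=E_i|i\rangle,\qquad T|i\rangle=e^{\mathrm i\kappa_i}|i\rangle .$$

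The Hamiltonian is **non-resonant of order $K$** if $\sum_i a_iE_i\neq0$ for every non-zero integer vector $a$ with $\sum_i|a_i|\le K$.

A local observable is an operator on finitely many sites of $\mathbb Z$, not necessarily Hermitian. It is regarded as an operator on the ring once $n$ is large. We write

$$A(t)=e^{\mathrm itH_n}Ae^{-\mathrm itH_n},\qquad A^{[x]}=T^xAT^{-x},\qquad A_{ij}=\langle i|A|j\rangle .$$

An overline denotes the average of all time variables over $[0,L]$, in the limit $L\to\infty$.

For $\beta\in\mathbb R$, let $\rho=e^{-\beta H_n}/\operatorname{Tr}e^{-\beta H_n}$ and $p_i=\langle i|\rho|i\rangle$. We use the following standard facts [15, 16]. The infinite chain has a unique KMS state $\omega_\beta$, and for local $A,B$,

$$\lim_{n\to\infty}\operatorname{Tr}(\rho A)=\omega_\beta(A),\qquad\lim_{|x|\to\infty}\omega_\beta(AB^{[x]})=\omega_\beta(A)\,\omega_\beta(B).\tag{2.2}$$

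The first limit holds because every limit point is a KMS state. The second holds because a unique KMS state is a factor state.

To an operator $A$ with $\tau(A^\dagger A)=1$ associate the unit vector

$$\Psi_A=D^{-1/2}\sum_{i,j}A_{ij}\,|i\rangle\otimes|\bar j\rangle$$

on two copies of the ring. Here $|\bar j\rangle$ is the complex conjugate of $|j\rangle$ in the product basis. For a set $X$ of $\ell$ sites, the **operator entanglement** $S_X(A)$ is the von Neumann entropy of $\Psi_A$ reduced to the sites $X$ of both copies. It is at most $2\ell\log2$.

## 3 Results

Subalgebras are free with respect to a state if every product of centred elements, with neighbouring factors from different subalgebras, has expectation zero. The first theorem establishes this property for the local observables at different times.

**Theorem 1 (Late-time freeness).** *Fix $\alpha$ and $\beta$. Let $A_1,\dots,A_k$ be local observables with $\omega_\beta(A_r)=0$, and let $c_1,\dots,c_k$ be labels with $c_r\ne c_{r+1}$ for all $r<k$. Let $n\to\infty$ along any sequence for which $H_n$ is non-resonant of order $4k$. Then*

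$$Y_n:=\overline{\sum_i p_i\,\big|\langle i|A_1(t_{c_1})A_2(t_{c_2})\cdots A_k(t_{c_k})|i\rangle\big|^2}\longrightarrow0 .$$

*At $\beta=0$ one has $Y_n=O(n^{-1/4})$.*

By convexity the same holds for the correlator in the Gibbs state. The case $k=1$, $\beta=0$ is essentially the eigenstate result of [1].

**Corollary 1 (Correlators of all orders).** *For arbitrary local observables and arbitrary labels, the correlator in Theorem 1 converges, in the same mean-square sense, to its value in the free product of copies of $\omega_\beta$, with one copy for each label.*

For example, if $A$ and $B$ are Hermitian and centred, the thermal expectation of $[A(t),B]^\dagger[A(t),B]$ tends to $2\omega_\beta(A^2)\omega_\beta(B^2)$. At typical late times, the eigenvalue distribution of $\sigma_1^{(3)}(t)+\sigma_1^{(3)}$ tends to the arcsine law on $[-2,2]$.

**Theorem 2 (Volume law for operator entanglement).** *Let $H_n$ be any Hamiltonian that commutes with $T$ and is non-resonant of order $8$. Let $A$ be a traceless operator on $s$ sites with $\tau(A^\dagger A)=1$, and let $X$ be a set of $\ell$ sites. There is a constant $C$, depending only on $s$ and $\|A\|$, such that:*

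1. *If $\ell\le n/2$, then*
$$\overline{S_X(A(t))}\ge\ell\log2-C\Big(1+\frac{\ell}{\sqrt n}\Big).$$
2. *If $\ell\le n/4$ and $X$ has $m$ pairwise disjoint translates, then*
$$\overline{S_X(A(t))}\ge\Big(2-\frac1m\Big)\ell\log2-C\,\frac{\ell+\log n}{n}.$$

For an interval one may take $m=\lfloor n/\ell\rfloor$. The entanglement of an interval is then maximal to leading order when $\ell=o(n)$. It is within $o(1)$ of its maximum when $\ell=o(\sqrt n)$.

It remains to supply the spectral condition. Without translational invariance, generic non-resonance is proved in [12] for gaps and in [17] for all orders. The following version is enough here.

**Theorem 3 (Absence of short relations).** *For Lebesgue almost every $\alpha\in\mathbb R^{12}$ and every prime $n\ge5$, the Hamiltonian $H_n$ is non-resonant of every order $K<(n-1)/2$.*

**Corollary 2 (Generic chains scramble).** *For almost every $\alpha$, the conclusions of Theorem 1, Corollary 1 and Theorem 2 hold as $n\to\infty$ through the primes, for all $\beta$, all $k$ and all admissible local observables.*

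## 4 Proof of Theorem 1 and extended results

The proof has three parts. Translation averaging bounds the matrix elements. The time average is then expanded as a sum over patterns of equal indices. Finally, every pattern is shown to contain a small factor.

### 4.1 Matrix elements

Define

$$\delta_n(B)=\sum_ip_i\max_j|B_{ji}|^2 .$$

**Lemma 1.** *If $B$ is local and $\omega_\beta(B)=0$, then $\delta_n(B)\to0$. If $\beta=0$ and $B$ is a traceless operator on $s$ sites, then*

$$\frac1D\sum_i|B_{ii}|^2\le\frac{s^2\|B\|^2}{n},\qquad\delta_n(B)\le\frac{6s\|B\|^2}{\sqrt n}.\tag{4.1}$$

*Proof.* For a local observable $F$, let $F_m=m^{-1}\sum_{x=0}^{m-1}F^{[x]}$. As in [1], $F_{ii}=(F_m)_{ii}$, so

$$\sum_ip_i|F_{ii}|^2\le\operatorname{Tr}(\rho F_m^\dagger F_m).\tag{4.2}$$

Let $n\to\infty$ and then $m\to\infty$. By (2.2) and the Cauchy–Schwarz inequality,

$$\limsup_{n}\sum_ip_i|F_{ii}|\le|\omega_\beta(F)|.\tag{4.3}$$

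For general matrix elements, the translates are averaged with a phase:

$$B_{ji}=\Big\langle j\Big|\frac1m\sum_{x=0}^{m-1}e^{-\mathrm ix(\kappa_j-\kappa_i)}B^{[x]}\Big|i\Big\rangle .$$

Bound this by the norm of the vector on which $\langle j|$ acts, and expand the squared norm. Since $|i\rangle$ is an eigenvector of $T$, this gives

$$\max_j|B_{ji}|^2\le\frac2m\sum_{x=0}^{m-1}\big|\langle i|B^\dagger B^{[x]}|i\rangle\big|.\tag{4.4}$$

By (4.3),

$$\limsup_n\delta_n(B)\le\frac2m\sum_{x=0}^{m-1}|\omega_\beta(B^\dagger B^{[x]})|.$$

The right side tends to zero as $m\to\infty$, by (2.2).

Now let $\beta=0$ and $m=n$. The supports of $B$ and $B^{[x]}$ meet for at most $s^2$ values of $x$. For all other $x$ we have $\tau(B^\dagger B^{[x]})=0$, so (4.2) gives the first bound in (4.1).

For these other $x$, the operator $B^\dagger B^{[x]}$ is traceless and acts on $2s$ sites. Applying the first bound to it in (4.4) yields

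$$\delta_n(B)\le2\|B\|^2\Big(\frac{s^2}{n}+\frac{2s}{\sqrt n}\Big).$$

This proves the second bound when $s^2\le n$. Otherwise that bound is trivial. ∎

We also need Araki's estimate on imaginary time evolution [15]. Its short proof is included to cover the ring.

**Lemma 2.** *For local $B$ and real $u$, the norm $\|e^{uH_n}Be^{-uH_n}\|$ is bounded uniformly in $n$.*

*Proof.* Write $H_n=\sum_jh_j$ as a sum of bond terms, and let $B$ be supported on an arc of $s$ sites. In a non-zero $m$-fold commutator of bond terms with $B$, each bond either extends the current arc or lies inside it. There are at most two choices of the first kind. If there are $r$ extensions in total, there are at most $s+r$ choices of the second kind. With $z=2|u|\|h_1\|$, the commutator series is therefore bounded by

$$\|B\|\sum_{m\ge0}\frac{z^m}{m!}\sum_{r=0}^m\binom mr2^r(s+r)^{m-r}=\|B\|\exp(zs+2ze^z).\qquad∎$$

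### 4.2 The time average

Set

$$(B_1,\dots,B_{2k})=(A_1,\dots,A_k,A_k^\dagger,\dots,A_1^\dagger),\qquad(d_1,\dots,d_{2k})=(c_1,\dots,c_k,c_k,\dots,c_1).$$

Then

$$Y_n=\sum_{\substack{i_0,\dots,i_{2k}\\ i_0=i_k=i_{2k}}}p_{i_0}\prod_{r=1}^{2k}(B_r)_{i_{r-1}i_r}\;\overline{\exp\Big(\mathrm i\sum_{r=1}^{2k}t_{d_r}(E_{i_{r-1}}-E_{i_r})\Big)} .$$

By non-resonance, the average equals one if, for each label $c$, the multisets $\{i_{r-1}:d_r=c\}$ and $\{i_r:d_r=c\}$ coincide. Otherwise it equals zero.

Let $\mathcal P$ be the set of partitions of $\{0,\dots,2k\}$ with the following two properties:

- The positions $0,k,2k$ lie in one block.
- For every block $V$ and every label $c$,
$$\#\{r:d_r=c,\ r-1\in V\}=\#\{r:d_r=c,\ r\in V\}.$$

A tuple of indices contributes exactly when the partition recording its equal entries belongs to $\mathcal P$.

No partition in $\mathcal P$ has a singleton block. Indeed, the positions $0,k,2k$ share a block. Any other position $r$ has $d_r\ne d_{r+1}$, so the block $\{r\}$ would violate the second property.

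The set $\mathcal P$ is closed under merging blocks. Define integers $\mu_\pi$ recursively by requiring, for each $\pi'\in\mathcal P$, that the sum of $\mu_\pi$ over all $\pi\in\mathcal P$ refining $\pi'$ equals one. These integers do not depend on $n$, and

$$Y_n=\sum_{\pi\in\mathcal P}\mu_\pi G_\pi,\qquad G_\pi=\sum_{i\text{ constant on the blocks of }\pi}p_{i_0}\prod_{r=1}^{2k}(B_r)_{i_{r-1}i_r}.\tag{4.5}$$

### 4.3 Bounding each term

The constraints in $G_\pi$ can be imposed by random phases. The use of random diagonal matrices to produce freeness from matrices with small entries is familiar from Anderson and Farrell [18].

For a block $\{r_1,\dots,r_q\}$, take unitaries $U_{r_1},\dots,U_{r_{q-1}}$ that are diagonal in the basis $|i\rangle$ and have independent uniform phases. Let $U_{r_q}$ be the inverse of their product. Make these choices independently for different blocks.

The expectation of $\prod_{h=1}^q(U_{r_h})_{i_{r_h}i_{r_h}}$ is one if the $q$ indices agree, and zero otherwise. Hence

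$$G_\pi=\mathbb E\operatorname{Tr}\big(\rho\,U_0B_1U_1\cdots B_{2k}U_{2k}\big).$$

Since every block has $q\ge2$, each individual $U_r$ has independent uniform phases.

Choose positions $a<b$ in a common block with $b-a$ minimal. The positions $a+1,\dots,b-1$ then lie in distinct blocks, so $U_{a+1},\dots,U_{b-1}$ are independent. The constraint $i_a=i_b$ is already imposed by the expectation. We may therefore replace $B_{a+1}U_{a+1}\cdots U_{b-1}B_b$ by its diagonal part $\Delta$, which gives

$$G_\pi=\mathbb E\operatorname{Tr}(\rho P\Delta Q),\qquad P=U_0B_1\cdots B_aU_a,\qquad Q=U_bB_{b+1}\cdots B_{2k}U_{2k}.$$

By the Cauchy–Schwarz inequality,

$$|\operatorname{Tr}(\rho P\Delta Q)|\le\|P\|\,\|\Delta\rho^{1/2}\|_{\rm HS}\,\|\rho^{-1/2}Q\rho^{1/2}\|.$$

The $U_r$ commute with $\rho$. By Lemma 2, the first and last factors are thus bounded independently of $n$ and of the phases. For the middle factor, independence gives

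$$\mathbb E\|\Delta\rho^{1/2}\|_{\rm HS}^2=\sum_ip_i\sum_{j_{a+1},\dots,j_{b-1}}|(B_{a+1})_{ij_{a+1}}|^2\cdots|(B_b)_{j_{b-1}i}|^2\le\delta_n(B_b)\prod_{r=a+1}^{b-1}\|B_r\|^2 .$$

Here the last matrix element was bounded by its maximum over $j_{b-1}$, and the other indices were summed using $\sum_j|B_{ij}|^2\le\|B\|^2$. When $b=a+1$ the inner sum is just $|(B_b)_{ii}|^2$, and the same bound holds.

It follows from (4.5) that

$$Y_n\le C\max_r\delta_n(B_r)^{1/2},$$

with $C$ independent of $n$. Every $B_r$ is centred, so Lemma 1 proves Theorem 1. ∎

### 4.4 Correlators of all orders

To prove Corollary 1, first merge neighbouring factors with the same label. Then write each factor as its $\omega_\beta$-expectation plus a centred observable, and expand. One term is covered by Theorem 1. Every other term is a scalar multiple of a shorter product. The same recursion determines the moments in the free product [2], so induction on $k$ completes the proof. ∎

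Eigenstate correlators depend only on time differences. One of the times may therefore be set to zero, as in the examples following Corollary 1.

## 5 Proof of Theorem 2

The time average will be replaced by an average over independent phases. The reduced state concentrates about its mean, and the entropy of the mean is bounded by translation averaging.

### 5.1 Concentration of the reduced state

Let $\theta_1,\dots,\theta_D$ be independent uniform phases. For an operator $M$ put

$$\Psi(\theta)=D^{-1/2}\sum_{i,j}M_{ij}e^{\mathrm i(\theta_i-\theta_j)}|i\rangle\otimes|\bar j\rangle .$$

Let $R(\theta)$ be $|\Psi\rangle\langle\Psi|$ reduced to the sites $X$ of both copies. Time evolution corresponds to $\theta_i=tE_i$.

The entries of $R$, and products of two such entries, have frequency vectors with $\sum_i|a_i|\le8$. By non-resonance, their time averages equal their phase averages.

**Lemma 3.** *One has*

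$$\mathbb E\|R-\mathbb ER\|_{\rm HS}^2\le16\|M\|^2\,\tau(M^\dagger M)\,2^{\ell-n}.$$

*If $M_{ii}=0$ for all $i$, then also $\|\mathbb ER\|\le\|M\|^2\,2^{-\ell}$.*

*Proof.* Define

$$\phi_i=(|i\rangle\langle i|\otimes I)\Psi,\qquad\chi_i=(I\otimes|\bar i\rangle\langle\bar i|)\Psi .$$

For a vector $\phi$ and a set $Z$ of sites, let $[\phi]_Z$ denote $|\phi\rangle\langle\phi|$ reduced to $Z$ in both copies.

We have $\phi_i=|i\rangle\otimes v_i$ with $\|v_i\|^2\le\|M\|^2/D$. Consequently

$$\sum_i[\phi_i]_Z\le\frac{\|M\|^2}{D}\sum_i\operatorname{Tr}_{Z^c}|i\rangle\langle i|\otimes I=\|M\|^2\,2^{-|Z|}\,I.\tag{5.1}$$

The same bound holds for the $\chi_i$. If $M$ has zero diagonal, then $\mathbb ER=\mathbb E\sum_i[\phi_i]_X$, which proves the second claim.

For the first claim, use the Poincaré inequality on the torus, which follows from Parseval's identity:

$$\mathbb E\|R-\mathbb ER\|_{\rm HS}^2\le\sum_i\mathbb E\|\partial_{\theta_i}R\|_{\rm HS}^2 .$$

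Now $\partial_{\theta_i}\Psi=\mathrm i(\phi_i-\chi_i)$. Also, for any vector $\phi$,

$$\big\|\operatorname{Tr}_{X^c}|\phi\rangle\langle\Psi|\big\|_{\rm HS}^2=\operatorname{Tr}\big([\phi]_{X^c}[\Psi]_{X^c}\big),$$

where the partial trace is over $X^c$ in both copies. Therefore

$$\|\partial_{\theta_i}R\|_{\rm HS}^2\le8\operatorname{Tr}\big(([\phi_i]_{X^c}+[\chi_i]_{X^c})[\Psi]_{X^c}\big).$$

Summing over $i$ and applying (5.1) with $Z=X^c$ proves the claim. ∎

We use the Fannes–Audenaert inequality [19]. If two states in dimension $4^\ell$ have trace distance $\epsilon$, their entropies differ by at most

$$2\epsilon\ell\log2+h(\epsilon),\tag{5.2}$$

where $h$ is the binary entropy.

Let $A_{\rm d}$ be the diagonal part of $A$ in the basis $|i\rangle$. By (4.1),

$$\nu:=\tau(A_{\rm d}^\dagger A_{\rm d})\le s^2\|A\|^2/n .$$

Bounded values of $n$ can be absorbed into $C$, so $n$ is assumed large below.

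### 5.2 All blocks

Take $M=A-A_{\rm d}$, so that $\|M\|\le2\|A\|$ and $\operatorname{Tr}R=1-\nu$. For $\ell\le n/2$, Lemma 3 gives

$$\overline{\operatorname{Tr}R^2}\le\|M\|^2\big(2^{-\ell}+16\cdot2^{\ell-n}\big)\le68\|A\|^2\,2^{-\ell}.$$

The entropy of a state is at least minus the logarithm of its purity. By Jensen's inequality, the state $R/(1-\nu)$ therefore has mean entropy at least $\ell\log2-C$.

The normalised vector associated with $M(t)$ is at trace distance $\sqrt\nu$ from $\Psi_{A(t)}$. Part 1 now follows from (5.2).

### 5.3 The coefficient of the volume law

Take $M=A$ and introduce the separable state

$$\Sigma=\frac1D\sum_{i,j}|A_{ij}|^2\,|i\rangle\langle i|\otimes|\bar j\rangle\langle\bar j| .$$

The state $\mathbb E|\Psi\rangle\langle\Psi|$ is obtained from $\Sigma$ by replacing the terms with $i=j$ by $|\Psi_{A_{\rm d}}\rangle\langle\Psi_{A_{\rm d}}|$. The two states are thus at trace distance at most $\nu$.

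For $\ell\le n/4$, Lemma 3 gives

$$\overline{\|R-\mathbb ER\|_1}\le2^\ell\cdot4\|A\|\,2^{(\ell-n)/2}\le4\|A\|\,2^{-n/8}.$$

Let $X'$ denote the sites $X$ in the second copy. By (5.2) and its concavity in $\epsilon$,

$$\overline{S_X(A(t))}\ge S(XX')-C(\ell+\log n)/n.\tag{5.3}$$

On the right, and in the rest of this section, entropies refer to $\Sigma$.

The marginal of $\Sigma$ on the first copy has eigenvalues $(AA^\dagger)_{ii}/D$. Its relative entropy with respect to the maximally mixed state is at most the $\chi^2$-divergence

$$\frac1D\sum_i\big((AA^\dagger)_{ii}-1\big)^2\le\eta:=\frac{s^2\|A\|^4}{n}.$$

The inequality is (4.1) applied to $AA^\dagger-I$. The second marginal is treated in the same way, using $A^\dagger A$. By monotonicity of relative entropy, any $z$ sites within one copy have entropy at least $z\log2-\eta$.

Let $X_1,\dots,X_m$ be disjoint translates of $X$ in the first copy. Each $|i\rangle$ is an eigenvector of $T$, so $\Sigma$ is invariant under translating *the first copy alone*. The conditional entropies $S(X_r|X')$ are therefore all equal to $S(X|X')$. Strong subadditivity gives

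$$m\,S(X|X')\ge S(X_1\cdots X_m|X').$$

The entropy of a separable state is at least that of either marginal [20]. Hence

$$S(X_1\cdots X_m|X')\ge S(X_1\cdots X_m)-S(X')\ge(m-1)\ell\log2-\eta .$$

Combining these bounds,

$$S(XX')=S(X')+S(X|X')\ge\Big(2-\frac1m\Big)\ell\log2-2\eta .$$

With (5.3), this proves part 2. ∎

## 6 Proof of Theorem 3 and extended results

The strategy follows Lemmas 1 and 2 of [1]: the claim is reduced to the non-vanishing of a polynomial, which is tested near a free-fermion chain. Free-fermion spectra have many relations. We show that an avoided crossing forces two coefficients of any surviving relation to agree, and that this makes the relation long.

### 6.1 Reduction to a solvable chain

Fix a prime $n\ge5$ and a non-zero $a\in\mathbb Z^D$ with fewer than $(n-1)/2$ non-zero entries. The product

$$F_a(\alpha)=\prod_{\pi\in S_D}\sum_ia_iE_{\pi(i)}(\alpha)$$

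is a symmetric polynomial in the eigenvalues, and hence a polynomial in $\alpha\in\mathbb C^{12}$. There are countably many pairs $(n,a)$, so it suffices to show that $F_a\not\equiv0$. Suppose that $F_a\equiv0$.

Let $\sigma^\pm=(\sigma^{(1)}\pm\mathrm i\sigma^{(2)})/2$ and $\hat N=\sum_x\sigma_x^+\sigma_x^-$. The complexified family (2.1) contains

$$H^0=\mu\Big(\hat N-\frac n2\Big)+\sum_x\big(w\,\sigma_x^+\sigma_{x+1}^-+\tilde w\,\sigma_{x+1}^+\sigma_x^-\big),\qquad\mu,w,\tilde w\in\mathbb C .$$

Put $\xi=e^{2\pi\mathrm i/n}$. Appendix A shows that $H^0$ has orthonormal eigenvectors $|I\rangle$, indexed by the subsets $I\subset\mathbb Z_n$, with eigenvalues

$$E_I=\mu\Big(|I|-\frac n2\Big)+wq_I+\tilde wq_I^*,\qquad q_I=(-1)^{|I|-1}\sum_{j\in I}\xi^j,$$

where $*$ denotes complex conjugation. It also shows that, for $|I'|=|I|+1$,

$$\Big\langle I'\Big|\sum_x\sigma_x^{(1)}\Big|I\Big\rangle\ne0\iff\sum_{j\in I}j=\sum_{j\in I'}j\ \text{ in }\mathbb Z_n.\tag{6.1}$$

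Since $n$ is prime, an integer combination $\sum_jb_j\xi^j$ vanishes only if all the $b_j$ are equal. Thus $|I|$ and $q_I$ determine $I$. The spectrum of $H^0$ is therefore simple outside finitely many hyperplanes in $\mathbb C^3$.

Near a point with simple spectrum, each $E_I$ extends to a holomorphic function of all twelve couplings. One factor of $F_a$ must vanish identically there. After relabelling $a$,

$$\sum_Ia_IE_I(\alpha)=0.\tag{6.2}$$

The complement of the hyperplanes is connected. By analytic continuation, (6.2) holds, with the same coefficients, in a neighbourhood in $\mathbb C^{12}$ of every $H^0$ with simple spectrum.

### 6.2 Avoided crossings

Call $I$ and $I'$ *adjacent* if, after possibly exchanging them, one of the following holds:

- $I'=I\cup\{0\}$, where $0\notin I$;
- $I'=(I\setminus\{x+y\})\cup\{x,y\}$, where $x\ne y$, $x+y\in I$ and $x,y\notin I$.

Adjacent sets satisfy the right side of (6.1).

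**Lemma 4.** *If $I$ and $I'$ are adjacent, then $a_I=a_{I'}$.*

*Proof.* Let $|I'|=|I|+1$ and $u=q_{I'}-q_I$. Take $H^0$ with $\tilde w=w^*$ and $\mu=-2\operatorname{Re}(wu)$. For generic $w$,

$$E_J=E_{J'}\iff q_J-|J|u=q_{J'}-|J'|u .$$

In particular $E_I=E_{I'}$, and distinct sets with equal energy have different sizes.

Suppose that $E_J=E_{J'}$ and $|J'|=|J|+1$. Then

$$(-1)^{|J|}\sum_j(1_J+1_{J'})(j)\,\xi^j=(-1)^{|I|}\sum_j(1_I+1_{I'})(j)\,\xi^j .$$

So the function $(1_J+1_{J'})\mp(1_I+1_{I'})$ is a constant $\gamma$, with the upper sign when $|J|$ and $|I|$ have the same parity. Summing over $\mathbb Z_n$ shows that $\gamma n$ is even, so $\gamma$ is even. Evaluating at a point of the symmetric difference $I\triangle I'$ gives $\gamma=0$ for the upper sign and $\gamma=2$ for the lower sign.

In the second case $|J|=n-|I|-1$. This has the same parity as $|I|$, a contradiction. Hence

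$$J\cap J'=I\cap I',\qquad J\triangle J'=I\triangle I'.$$

For the first kind of adjacency this forces $(J,J')=(I,I')$. For the second kind, $J$ contains exactly one of $x,y,x+y$. The sums in (6.1) agree only if that element is the sum of the other two. This forces it to be $x+y$, since $x,y\neq0$ and $n$ is odd.

The operator $V=\sum_x\sigma_x^{(1)}$ changes $\hat N$ by one. We have shown that, within the eigenspaces of $H^0$, it couples only $|I\rangle$ and $|I'\rangle$. Denote this non-zero matrix element by $f$.

For $s>4n$, small $\epsilon>0$ and $g\in[0,1]$, consider

$$H^0+\epsilon\Big(s\Big(\hat N-\frac n2\Big)+gV\Big).$$

At $g=0$ this lies in the solvable family, and all its level spacings are at least $\epsilon s$. Since $\|V\|=n$, the spectrum remains simple for all $g\in[0,1]$. Relation (6.2) therefore continues to $g=1$.

At $g=1$, first-order degenerate perturbation theory gives the eigenvalues

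$$E_J(H^0)+\epsilon\lambda_J(s)+O(\epsilon^2).$$

Here $\lambda_J(s)=s(|J|-n/2)$ for $J\ne I,I'$, while

$$\lambda_{I'}(s),\ \lambda_I(s)=s\Big(|I|+\frac{1-n}2\Big)\pm\frac12\sqrt{s^2+4|f|^2}.$$

The coefficient of $\epsilon$ in (6.2) shows that $(a_{I'}-a_I)\sqrt{s^2+4|f|^2}$ is a linear function of $s$ for $s>4n$. Since $f\ne0$, it follows that $a_I=a_{I'}$. ∎

### 6.3 Counting adjacent sets

Let $1\le N=|I|\le n-1$, and let $e$ be $+1$ on $I$ and $-1$ elsewhere. The number of ordered pairs $(x,y)$ with $e(x)=e(y)\ne e(x+y)$ is

$$\frac14\sum_{x,y}\big(1+e(x)e(y)-e(x)e(x+y)-e(y)e(x+y)\big)=N(n-N).$$

At most $2\min(N,n-N)$ of these pairs have $x=y$, because doubling permutes $\mathbb Z_n$. At least $n-3$ ordered pairs remain.

Each remaining unordered pair gives a set $I\triangle\{x,y,x+y\}$ adjacent to $I$. These sets are distinct, since $x+y$ is the only one of the three elements with its sign. Thus $I$ has at least $(n-3)/2$ adjacent sets.

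The sets $\emptyset$ and $\mathbb Z_n$ are adjacent to $\{0\}$ and $\mathbb Z_n\setminus\{0\}$ respectively. By Lemma 4, every non-zero solution of (6.2) therefore has at least $(n-1)/2$ non-zero entries. This contradicts the choice of $a$ and proves Theorem 3. Corollary 2 follows at once. ∎

### 6.4 Longer ranges and higher dimensional lattices

A polynomial that is non-zero on a subspace is non-zero on the whole space. Theorem 3 therefore holds in every linear family of translationally invariant Hamiltonians that contains (2.1).

This covers qubit chains of any fixed range. It also covers nearest-neighbour Hamiltonians on tori $\mathbb Z^d/\Lambda$ with a prime number of sites, provided that translation along one axis is non-trivial. That translation then visits every site, and its bonds form a ring.

Theorem 2 and the case $\beta=0$ of Theorem 1 use only non-resonance and $[H_n,T]=0$. They consequently hold for almost all Hamiltonians in these families, in every dimension.

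## 7 Discussion and open questions

### 7.1 The two hypotheses

Neither hypothesis of Theorem 2 can simply be dropped. The Hamiltonian $\sum_j\sigma_j^{(3)}$ is translationally invariant. A diagonal matrix with rationally independent entries is non-resonant. Both conserve $\sigma_1^{(3)}$, which then neither becomes entangled nor becomes free from itself.

### 7.2 Rényi entropies

The von Neumann entropy in Theorem 2 cannot be replaced by the second Rényi entropy. Suppose that $\tau(H_nA)$ is a non-zero constant. Then $A(t)$ has normalised overlap of order $n^{-1/2}$ with $H_n$ at all times. Across the boundary of an interval, $H_n$ has operator Schmidt rank at most eight. The largest eigenvalue of the reduced state is therefore at least of order $1/n$, and its second Rényi entropy is $O(\log n)$. This is why the diagonal part of $A$ was removed in Section 5.2.

### 7.3 Remaining questions

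The proofs give no bound on the time needed for scrambling, and they do not address the limit $n\to\infty$ at fixed time. For half of the chain, Theorem 2 gives half of the maximal entropy; the optimal coefficient for generic $\alpha$ is not determined here. Finally, primality enters only in Section 6. Theorems 1 and 2 apply unchanged to composite lengths at which non-resonance holds.

## Appendix A: Diagonalisation of the solvable chain

Let $n$ be odd, and define the Jordan–Wigner fermions

$$b_x^\dagger=\prod_{y<x}(1-2\sigma_y^+\sigma_y^-)\,\sigma_x^+ .$$

On states with $\hat N=N$, the hopping terms of $H^0$ become $wb_x^\dagger b_{x+1}+\tilde wb_{x+1}^\dagger b_x$, with the boundary condition $b_{n+1}=(-1)^{N-1}b_1$.

The one-particle eigenfunctions are $n^{-1/2}z^x$ with $z^n=(-1)^{N-1}$. Equivalently, $z=(-1)^{N-1}\xi^j$ with $j\in\mathbb Z_n$. Their hopping energies are $wz+\tilde wz^{-1}$. The Slater determinant $|I\rangle$ of the orbitals with $j\in I$ therefore has the energy stated in Section 6.1. Translation multiplies it by $\prod z=\xi^{\sum_{j\in I}j}$, or by the inverse, according to the direction of translation.

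Let $|I'|=|I|+1$. Summing over translates shows that the matrix element in (6.1) vanishes if the two translation eigenvalues differ. If they agree, it equals $n\langle I'|b_1^\dagger|I\rangle$.

Up to sign, $\langle I'|b_1^\dagger|I\rangle$ is a determinant of overlaps. Its rows are the orbitals $z'$ of $I'$. Its columns are the orbital localised at site 1 and the orbitals $z$ of $I$. Since $(z/z')^n=-1$, the entries are

$$\frac1{\sqrt n\,z'}\qquad\text{and}\qquad\frac1n\sum_{x=1}^n\Big(\frac z{z'}\Big)^x=\frac{2z}{n(z'-z)} .$$

After rescaling columns this is the Cauchy matrix $1/(z'-y)$, where $y$ runs through $0$ and the values $z$. All the nodes are distinct, so the determinant is non-zero. This proves (6.1). Determinant formulas of this kind are classical for the XX chain [21].
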